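\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{A necessary and sufficient condition\\
for essential self-adjointness of Schr\"odinger operators\\
with arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the locally bounded electric potentials $V$ on a Riemannian
manifold of dimension $n\ge2$ for which the Schr\"odinger operator is
essentially self-adjoint for every magnetic field. The manifold may be
incomplete, and the operator need not be semi-bounded. The condition consists of
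a Hardy type inequality and the completeness of two conformal metrics. It fails
exactly when a stationary state of finite mass carries a non-zero flux to
infinity. For $V\le0$ in $\R^2$ and $\R^3$ it reduces to the completeness of one
explicit metric, and this reduction is false for all $n\ge4$.

This is a converse to the theorems of Wienholtz, Sears and Oleinik type. The
proof uses convex duality in the variables density and current, and rapidly
oscillating vector potentials.
\end{abstract}

\section{Introduction}\label{S:intro}

In this paper $(M,g)$ is a connected non-compact smooth Riemannian manifold
without boundary, $\dim M=n\ge2$, and $d\mu$ is a measure on $M$ with a smooth
positive density. We do not assume that $g$ is complete or that $d\mu$ is related
to $g$. Integrals are taken with respect to $d\mu$, and $\|\cdot\|$,
$(\cdot,\cdot)$ are the norm and the inner product of $L^2$. We write
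$\la\cdot,\cdot\ra$ for the pointwise bilinear pairing of 1-forms, $d^*$ for the
formal adjoint of $d$, and $\Delta=-d^*d$.

All electric potentials will be real functions in $L^\infty_{loc}(M)$, and all
magnetic potentials will be real locally Lipschitz 1-forms. For such $V$ and $A$
put
$$
d_Au=du+iuA,\qquad H_{A,V}=d_A^*d_A+V.
$$
This is a symmetric operator in $L^2(M)$ with the domain $C_c^\infty(M)$. For a
real $\lambda\in L^\infty_{loc}(M)$ the inequality $H_{0,V}\ge\lambda$ will mean
that
$$
h_V(f):=\int(|df|^2+V|f|^2)\ge\int\lambda|f|^2
$$
for all $f\in C_c^\infty(M)$, and hence for all $f\in W^{1,2}_{comp}(M)$.

Many classical tests for essential self-adjointness restrict $g$ and $V$, but
allow any behavior of the magnetic field at infinity. They express the idea that
a particle should be unable to reach infinity in finite time, and they are only
sufficient. Our aim is to find the necessary and sufficient form of this idea.

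A locally Lipschitz curve $\gamma:[0,\infty)\to M$ \emph{goes to infinity} if it
eventually leaves every compact set. If $b>0$ is continuous, the metric $b^2g$ is
\emph{complete} if $\int_\gamma b\,ds=\infty$ for every such curve.

An \emph{escaping state} for $V$ consists of a compact set $K\subset M$, a
function $0\le v\in W^{1,2}_{loc}(M\setminus K)\cap L^2(M\setminus K)$, and a real
locally square-integrable 1-form $Y$ on $M\setminus K$, such that
\begin{equation}\label{E:esc1}
\tfrac12\Delta(v^2)\ge|dv|^2+|Y|^2+Vv^2
\end{equation}
in the sense of distributions on $M\setminus K$, and
\begin{equation}\label{E:esc2}
-\int v\la Y,d\theta\ra=1\quad
\text{for all real $\theta\in C_c^\infty(M)$ equal to $1$ near $K$.}
\end{equation}
Thus the current $vY$ is divergence free and has flux $1$ to infinity.

\begin{theorem}\label{T:main}
For every $V\in L^\infty_{loc}(M)$ the following conditions are equivalent.

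\smallskip\noindent
{\rm(i)} $H_{A,V}$ is essentially self-adjoint for every smooth $A$.

\smallskip\noindent
{\rm(ii)} $H_{A,W}$ is essentially self-adjoint for every $A\in\Lip_{loc}$ and
every $W\in L^\infty_{loc}$ with $W\ge V$.

\smallskip\noindent
{\rm(iii)} There are positive functions $\phi,b\in C^\infty(M)$ such that
\begin{equation}\label{E:hardy}
H_{0,V}\ge\frac{|d\phi|^2-1}{\phi^2}+\frac{b^2}{\phi^4}
\end{equation}
and both metrics $b^2g$ and $\phi^{-2}(1+|d\phi|^2)^{-1}g$ are complete.

\smallskip\noindent
{\rm(iv)} There is no escaping state for $V$.
\end{theorem}

For attractive potentials in the physical dimensions the auxiliary functions can
be eliminated. Let $M=\R^n$ with the standard metric and measure, and put
\begin{equation}\label{E:r}
r(x)=\sup\{r\in(0,1]:\ h_V(f)\ge0\ \text{for all}\ f\in C_c^\infty(B(x,r))\}.
\end{equation}

\begin{theorem}\label{T:explicit}
Let $n=2$ or $3$, $V\in L^\infty_{loc}(\R^n)$ and $V\le0$. Then $H_{A,V}$ is
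essentially self-adjoint for every smooth $A$ if and only if
\begin{equation}\label{E:rcomplete}
\int_\gamma r\,ds=\infty\quad\text{for every curve $\gamma$ going to infinity.}
\end{equation}
Condition \eqref{E:rcomplete} is sufficient for all $n\ge2$ and for $V$ of any
sign. For each $n\ge4$ there is a $V\le0$ for which it is not necessary.
\end{theorem}

\textbf{Remark 1.} The metric $b^2g$ measures time. Suppose that
$H_{0,V}\ge-q$ with $q>0$, and neglect $d\phi$ in \eqref{E:hardy}. The best
choice is then $\phi^2=1/(2q)$, $b=1/(2\sqrt q)$, and $\int b\,ds$ is the travel
time of a classical particle with the Hamiltonian $|p|^2-q$ at zero energy. The
term $|d\phi|^2/\phi^2$ accounts for tunnelling, as in Agmon's estimates, and the
second metric in (iii) serves to cut off $\phi$. In (iv), $v^2$ is a density and
$2vY$ a probability current, so $\frac12\int v^2$ is the mean time spent on the
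way to infinity.

\medskip
\textbf{Remark 2.} Semi-boundedness implies essential self-adjointness in
Euclidean space by the work of A.Ya.~Povzner \cite{Po} and E.~Wienholtz
\cite{Wi}, and on complete manifolds by a theorem of M.~Shubin \cite{Sh}, whose
setting we adopt. For potentials which are unbounded below, the tests of
D.B.~Sears \cite{Se} and of T.~Ikebe and T.~Kato \cite{IK} were given a geometric
form by I.~Oleinik \cite{Ol}. By the extension due to M.~Braverman, O.~Milatovic
and M.~Shubin \cite{BMS}, it suffices for every $A$ that $V\ge-q$, where $q\ge1$,
$q^{-1/2}$ is Lipschitz and $q^{-1}g$ is complete. For domains and incomplete
manifolds, tests based on Hardy inequalities were obtained by A.G.~Brusentsev
\cite{Br}, G.~Nenciu and I.~Nenciu \cite{NN1,NN2}, and D.~Prandi, L.~Rizzi and
M.~Seri \cite{PRS}.

Our proof of (iii)$\Rightarrow$(ii) combines the arguments of these papers. The
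main new point is the converse. It shows that any test which is valid for all
magnetic fields is a special case of (iii). We know of no earlier necessary and
sufficient condition of this kind, even in $\R^2$. Completeness of the classical
flow of $V$ itself is neither necessary nor sufficient for essential
self-adjointness, as J.~Rauch and M.~Reed \cite{RR} showed.

\medskip
\textbf{Remark 3.} The proof of the converse borrows two ideas from other
subjects. One is the convexity of the kinetic energy as a function of the density
and the current, familiar from density functional theory \cite{BBL} and optimal
transport \cite{BB}. The other is the basic oscillation step of convex
integration (see e.g. \cite{DS}). The weights which we construct are concentrated
in a sequence of layers, as in the sufficient conditions of \cite{EEM}. The
sufficiency of \eqref{E:rcomplete} is an analogue of P.~Hartman's one-dimensional
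test \cite{Ha}, which uses the zeros of solutions.

\medskip
\textbf{Example.} Let $\alpha>2$ and $\beta\ge0$. In $\R^2$ put
$V=-x_1^\alpha$ in the channel $\{x_1>1,\ |x_2|<x_1^{-\beta}\}$, and $V=0$
elsewhere. For every $\beta$ a classical particle escapes along the axis in
finite time. However, \emph{$H_{A,V}$ is essentially self-adjoint for all $A$ if
and only if $\beta\ge\alpha-1$.}

Indeed, the one-dimensional bound
$-\partial_2^2+V\ge-\frac14(\int|V|\,dx_2)^2$ gives
$H_{0,V}\ge-\partial_1^2-x_1^2$ if $\beta\ge\alpha-1$. Then
$r(x)\ge(1+|x|)^{-1}$, so \eqref{E:rcomplete} holds. Now let $\beta<\alpha-1$.
A fixed bump function, rescaled to the disc of radius $\rho\le1$ about $(t,0)$,
$t\ge3$, has $h_V\le C-ct^\alpha\rho\min(\rho,t^{-\beta})$. Hence
$r(t,0)\le C'\max(t^{-\alpha/2},t^{\beta-\alpha})$, which is integrable at
infinity.

\section{Preliminaries on densities and currents}\label{S:prelim}

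We will use the following identities from \cite[Sect.~2]{Sh}:
\begin{gather*}
d^*(f\omega)=fd^*\omega-\la df,\omega\ra,\\
H_{A,V}u=H_{0,V}u-2i\la A,du\ra+(id^*A+|A|^2)u.
\end{gather*}
For a smooth $w>0$ they give
\begin{equation}\label{E:real}
H_{A,V}w=H_{0,V}w+|A|^2w+iw^{-1}d^*(w^2A).
\end{equation}
The adjoint of $H_{A,V}$ is the maximal operator. Its domain consists of all
$u\in L^2$ with $H_{A,V}u\in L^2$, and it is contained in $W^{2,2}_{loc}$
\cite[Lemma~5.1]{Sh}. We write $f_\pm=\max(\pm f,0)$.

A \emph{state} on an open set $U\subset M$ is a pair $s=(v,Y)$, where
$0\le v\in W^{1,2}_{loc}(U)$ and $Y$ is a real 1-form in $L^2_{loc}$ on $U$.
For real locally Lipschitz $\eta,\theta$ put
\begin{gather*}
m(s)=\int_Uv^2,\qquad F_s(\theta)=-\int_Uv\la Y,d\theta\ra,\\
E_s(\eta)=\int_U\bigl[\eta\,(|dv|^2+|Y|^2+Vv^2)+v\la dv,d\eta\ra\bigr].
\end{gather*}
We use $F_s$ and $E_s$ only when the integrands have compact support in $U$.
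Condition \eqref{E:esc1} says that $E_s(\eta)\le0$ for all non-negative test
functions $\eta$, and \eqref{E:esc2} says that $F_s(\theta)=1$. Expanding
$|d(\psi v)|^2$ for a real $\psi$, we get
\begin{equation}\label{E:square}
E_s(\psi^2)=h_V(\psi v)+\int(\psi^2|Y|^2-|d\psi|^2v^2).
\end{equation}

\begin{lemma}\label{L:solution}
Let $W\ge V$, $\tau\in\R$, $u\in L^2(M)$ and $H_{A,W}u=i\tau u$. Then there is a
state $s=(v,Y)$ on $M$ with $v=|u|$ such that
$$
E_s(\eta)\le0,\qquad F_s(\theta)=-\tau\int\theta v^2
$$
for all compactly supported real Lipschitz functions $\eta\ge0$ and $\theta$.
\end{lemma}

\textbf{Proof.} Where $u\ne0$, define $Y$ by $\bar u\,d_Au=v(dv+iY)$, so that
$|d_Au|^2=|dv|^2+|Y|^2$. Where $u=0$, put $Y=0$; there $dv=0$ almost everywhere.
Testing the equation with $\eta u$, for a real $\eta$, gives
$$
\int\bigl[\eta(|d_Au|^2+Wv^2)+v\la dv+iY,d\eta\ra\bigr]=i\tau\int\eta v^2.
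$$
Take the real and the imaginary parts. $\square$

\medskip
The next lemma is the convexity property on which our argument rests.

\begin{lemma}\label{L:sum}
Let $s_k=(v_k,Y_k)$ be states on $U$ whose supports form a locally finite family.
Then there is a state $s=(v,Y)$ with
$$
v^2=\sum v_k^2,\qquad vY=\sum v_kY_k,\qquad
E_s(\eta)\le\sum E_{s_k}(\eta)\quad(\eta\ge0).
$$
\end{lemma}

\textbf{Proof.} Define $v$ and $Y$ by the first two formulas, with $Y=0$ where
$v=0$. Then $v\in W^{1,2}_{loc}$ and $v\,dv=\sum v_k\,dv_k$. The Cauchy--Schwarz
inequality gives $|dv|^2\le\sum|dv_k|^2$ and $|Y|^2\le\sum|Y_k|^2$. $\square$

\begin{lemma}\label{L:linear}
Let $s=(v,Y)$ be a state on $U$ with $E_s(\eta)\le0$ for all
$0\le\eta\in C_c^\infty(U)$. Put $\sigma=|Y|^2/v$ where $v>0$, and $\sigma=0$
elsewhere. Then $v\in L^\infty_{loc}(U)$, $\sigma\in L^1_{loc}(U)$, and
$H_{0,V}v+\sigma\le0$ in the sense of distributions.
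\end{lemma}

\textbf{Proof.} Near any point of $U$, $\nu=(\Delta+\Lambda)v^2$ is a non-negative
measure if the constant $\Lambda$ is large enough. On a small ball $B$ about this
point $-\Delta-\Lambda$ has a positive Dirichlet Green function. Let $p\ge0$ be the
Green potential of the restriction of $\nu$ to a smaller ball $B'$. Then
$(\Delta+\Lambda)(v^2+p)=0$ in $B'$, so $v^2+p$ is smooth there. Hence $v$ is
locally bounded.

By mollification, $E_s(\eta)\le0$ now holds for all bounded
$0\le\eta\in W^{1,2}_{comp}(U)$. Take $\eta=\zeta/(v+\eps)$ with
$0\le\zeta\in C_c^\infty(U)$. The terms containing $|dv|^2$ add up to
$\eps\zeta|dv|^2/(v+\eps)^2\ge0$. Dropping them, we obtain
$$
\int\Bigl[\zeta\,\frac{|Y|^2+Vv^2}{v+\eps}
+\frac v{v+\eps}\la dv,d\zeta\ra\Bigr]\le0.
$$
Let $\eps\to0$, using monotone convergence in the term with $Y$ and dominated
convergence in the others. $\square$

\medskip
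We will also need positive functions which are very small together with their
derivatives. If $e>0$ is bounded away from zero on compact subsets of $U$, then
there is an $f\in C^\infty(U)$ with
\begin{equation}\label{E:small}
f>0,\qquad f+|df|+|\Delta f|\le e.
\end{equation}
Indeed, take $f=\sum c_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition
of unity with compact supports and the $c_j>0$ are small enough.

\section{Cut-off functions}\label{S:cut}

Let $a>0$ be continuous and $a^2g$ complete. The distance $\rho_a$ from a fixed
point in this metric is a proper function, as one sees by applying the
Hopf--Rinow theorem to a comparable smooth metric. So the Lipschitz functions
$\chi_{a,R}=\min\{1,(2-\rho_a/R)_+\}$ have compact support, and
\begin{equation}\label{E:chi}
0\le\chi_{a,R}\le1,\qquad|d\chi_{a,R}|\le a/R,\qquad
\chi_{a,R}\uparrow1\ \text{ as }R\to\infty.
\end{equation}

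For the converse we need cut-off functions when no complete metric is given. They
will arise as Lagrange multipliers.

\begin{proposition}\label{P:dual}
Assume that there is no escaping state for $V$. Let $K\subset M$ be compact and
$U=M\setminus K$. Then there are $0\le\eta\in C_c^\infty(U)$ and a real
$\theta\in C_c^\infty(M)$, equal to $1$ near $K$, such that
\begin{equation}\label{E:dual}
F_s(\theta)\le m(s)+E_s(\eta)\quad\text{for every state $s$ on $U$.}
\end{equation}
\end{proposition}

\textbf{Proof.} 1. Fix a real $\theta_0\in C_c^\infty(M)$ equal to $1$ near $K$.
Choose real $\xi_1,\xi_2,\ldots\in C_c^\infty(U)$ such that every real function in
$C_c^\infty(U)$ is a $C^1$-limit of members of this sequence supported in one
compact subset of $U$. Choose non-negative
$\eta_1,\eta_2,\ldots\in C_c^\infty(U)$ with the same property for non-negative
functions. For each set of a compact exhaustion of $U$, include among the
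$\eta_j$ a function $\chi^2$, where $\chi\in C_c^\infty(U)$ is real and equals $1$
on that set.

Let $\mathcal C_N\subset\R^N\times\R^N\times\R\times\R$ consist of the points
$(e,f,t,m)$ for which there is a state $s$ on $U$ with
$$
e_j\ge E_s(\eta_j),\quad f_j=F_s(\xi_j)\quad(j\le N),\qquad
t=F_s(\theta_0),\qquad m\ge m(s).
$$
The quantities $E_s$, $F_s$, $m(s)$ are homogeneous of degree $2$ in $s$. By this
and Lemma~\ref{L:sum}, $\mathcal C_N$ is a convex cone.

\medskip
2. We claim that $(0,0,1,1)\notin\overline{\mathcal C_N}$ for some $N$. Otherwise
there are states $s_N=(v_N,Y_N)$ with $m(s_N)\le2$ and
$$
E_{s_N}(\eta_j)\le\tfrac1N,\quad|F_{s_N}(\xi_j)|\le\tfrac1N\quad(j\le N),
\qquad|F_{s_N}(\theta_0)-1|\le\tfrac1N.
$$
Every state satisfies
$$
E_s(\chi^2)\ge\int\chi^2\bigl(\tfrac12|dv|^2+|Y|^2\bigr)-C_\chi m(s).
$$
So $v_N$ is bounded in $W^{1,2}_{loc}(U)$ and $Y_N$ is bounded in $L^2_{loc}$.
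Along a subsequence, $v_N\to v$ strongly in $L^2_{loc}$, while $dv_N\to dv$ and
$Y_N\to Y$ weakly in $L^2_{loc}$. The integrals of $\eta_j|dv_N|^2$ and
$\eta_j|Y_N|^2$ are weakly lower semicontinuous, and all the other terms in
$E_{s_N}$ and $F_{s_N}$ converge. Therefore $s=(v,Y)$ satisfies
$$
m(s)\le2,\qquad E_s(\eta_j)\le0,\qquad F_s(\xi_j)=0,\qquad F_s(\theta_0)=1
$$
for all $j$. By the choice of $\eta_j$ and $\xi_j$ it is an escaping state, which
contradicts the assumption.

\medskip
3. Take $N$ as in step 2. By the separation theorem there are real numbers
$\alpha_j,\beta_j,\gamma,\delta$ such that $\delta<\gamma$ and
$$
\sum\alpha_je_j-\sum\beta_jf_j-\gamma t+\delta m\ge0\quad\text{on }\mathcal C_N.
$$
The zero state shows that $\alpha_j\ge0$ and $\delta\ge0$. Hence we can normalize
$\gamma=1$, and then $\delta<1$. The functions $\eta=\sum\alpha_j\eta_j$ and
$\theta=\theta_0+\sum\beta_j\xi_j$ satisfy \eqref{E:dual}. $\square$

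\section{Smoothing and oscillations}\label{S:smooth}

The state obtained above as a weak limit is rough, and it satisfies an inequality
instead of an equation. The two lemmas of this section remove these defects, up
to errors in $L^2$.

We use two standard facts in Euclidean space. The first is Friedrichs' lemma
\cite{Fr}: if $k_\delta$ is a mollifier, $a\in C^1$ and $f\in L^2_{loc}$, then
$a\,\partial_l(k_\delta*f)-k_\delta*(a\,\partial_lf)\to0$ in $L^2_{loc}$ as
$\delta\to0$. The second is the local maximum estimate \cite[Theorem~4.1]{HL}: if
$0\le v\in W^{1,2}(B(x,2\delta))$ satisfies
$-\partial_k(a^{kl}\partial_lv)\le\delta^{-2}v$ weakly, where $(a^{kl})$ is bounded
and uniformly elliptic, then
\begin{equation}\label{E:moser}
\operatorname*{ess\,sup}_{B(x,\delta)}v\le C\delta^{-n}\int_{B(x,2\delta)}v\,dx.
\end{equation}
Here $C$ depends only on $n$ and the ellipticity bounds.

\begin{lemma}\label{L:smooth}
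There is a constant $c=c(n)>0$ with the following property. Let $U\subset M$ be
open, $0\le v\in W^{1,2}_{loc}(U)$, $0\le\sigma\in L^1_{loc}(U)$, and let $J$ be a
real 1-form in $L^2_{loc}$ on $U$. Assume that
$$
H_{0,V}v+\sigma\le0,\qquad|J|^2\le\sigma v^3,\qquad d^*J=0.
$$
Then for every $\eps>0$ there are a smooth function $w>0$ and a smooth real
1-form $I$ on $U$ such that each of
$$
w-v,\qquad I-J,\qquad w^{-1}d^*I,\qquad
\bigl(H_{0,V}w+c^2w^{-3}|I|^2\bigr)_+
$$
has norm at most $\eps$ in $L^2(U)$.
\end{lemma}

\textbf{Proof.} In this proof $C$ denotes constants which depend only on $n$.

1. Cover $U$ by relatively compact coordinate neighborhoods $U_j$ in which the
eigenvalues of $(g_{kl})$ lie in $[1/2,2]$ and the density of $d\mu$ varies by a
factor of at most $2$. Since $U$ has covering dimension $n$, we can refine the
cover so that it is locally finite and no point lies in more than $n+1$ sets.
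Let $\{\chi_j\}$ be a partition of unity with $0\le\chi_j\in C_c^\infty(U_j)$. We
need a second partition of unity,
\begin{equation}\label{E:psi}
\psi_j=\chi_j^2\Big/\sum_l\chi_l^2\le(n+1)\chi_j^2.
\end{equation}
Using \eqref{E:small}, fix a smooth $w_0>0$ with
$\|w_0\|+\|H_{0,V}w_0\|\le\eps/2$.

\medskip
2. Choose non-negative $k\in C_c^\infty(B(0,3))$ and $k'\in C_c^\infty(B(0,1))$,
both with integral $1$, such that $k>0$ on $\overline{B(0,2)}$. Let
$k_\delta=\delta^{-n}k(\cdot/\delta)$, and define $k'_\delta$ in the same way. In
the coordinates of $U_j$, for a small $\delta=\delta_j$, put
$$
v_j=k_\delta*v,\qquad\sigma_j=k_\delta*\sigma,\qquad J_j=k'_\delta*J
$$
near $\supp\chi_j$. The form $J$ is mollified componentwise. Then
$$
H_{0,V}v_j+\sigma_j\le f_j:=H_{0,V}v_j-k_\delta*(H_{0,V}v).
$$
Apply Friedrichs' lemma to the first derivatives of $v$ and to the components of
$J$. It shows that $f_j\to0$ and $d^*J_j\to0$ in $L^2(\supp\chi_j)$ as
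$\delta\to0$. (The lower order terms converge because their coefficients are
bounded.) The differences $v_j-v$, $d(v_j-v)$ and $J_j-J$ also tend to $0$ there.

We have $-\Delta v\le|V|v$, so \eqref{E:moser} applies when $\delta$ is small. It
gives $v\le Cv_j(x)$ almost everywhere in $B(x,\delta)$. Since $k'\le Ck$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{E:jensen}
|J_j|^2\le C(k'_\delta*\sigma)(k'_\delta*v^3)\le C\sigma_jv_j^3.
\end{equation}

\medskip
3. Put $w=w_0+\sum\chi_jv_j$ and $I=\sum\psi_jJ_j$. By \eqref{E:psi} and
\eqref{E:jensen},
$$
|I|^2\le C\Bigl(\sum\chi_j^2\sigma_j^{1/2}v_j^{3/2}\Bigr)^2
\le C\sum\chi_j\sigma_j\cdot\sum\chi_j^3v_j^3\le Cw^3\sum\chi_j\sigma_j.
$$
Define $c=C^{-1/2}$ with the last constant $C$. Since $\sum\chi_j=\sum\psi_j=1$, we
obtain
\begin{align*}
H_{0,V}w+c^2w^{-3}|I|^2&\le H_{0,V}w_0\\
&\quad+\sum\bigl[\chi_jf_j-2\la d\chi_j,d(v_j-v)\ra-(v_j-v)\Delta\chi_j\bigr],\\
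w^{-1}|d^*I|&\le\sum w_0^{-1}\bigl|\psi_jd^*J_j-\la d\psi_j,J_j-J\ra\bigr|.
\end{align*}
Also $w-v=w_0+\sum\chi_j(v_j-v)$ and $I-J=\sum\psi_j(J_j-J)$. In each of these four
sums the $j$-th term depends only on $\delta_j$ and tends to $0$ in $L^2$ with it.
Choose $\delta_j$, $j\ge1$, so that these terms have norms at most
$2^{-j-1}\eps$. $\square$

\medskip
The next lemma is the place where we need $n\ge2$.

\begin{lemma}\label{L:osc}
Let $I$ be a smooth real 1-form on $M$, let $G\in L^\infty_{loc}(M)$ satisfy
$G\ge|I|^2$, and let $w>0$ be continuous. Then there is a smooth real 1-form $Z$
such that
$$
d^*Z=0,\qquad w^{-3}\bigl(|I+Z|^2-G\bigr)\in L^2(M).
$$
\end{lemma}

\textbf{Proof.} Up to a null set, $M$ is a locally finite union of disjoint open
sets, each relatively compact in a coordinate neighborhood. Let $O$ be one of
them. It suffices to find a smooth $Z$ with compact support in $O$ such that
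$d^*Z=0$ and $\int_O(|I+Z|^2-G)^2$ is as small as we wish.

Identify 1-forms with vector fields by means of $g$. Write $d\mu=\varrho\,dx$ and
$e=\varrho^{-1}\partial_1$. The equation $|I+te|^2=G$ has bounded measurable roots
$t_1(x)\le0\le t_2(x)$ in $O$. Choose a measurable $\vartheta(x)\in[0,1]$ with
$\vartheta t_1+(1-\vartheta)t_2=0$. Let $p(x,y)$ be $1$-periodic in $y\in\R$, equal
to $t_1(x)$ for $0\le y<\vartheta(x)$ and to $t_2(x)$ for $\vartheta(x)\le y<1$.
Then $p$ has mean zero in $y$, and $|I+pe|^2=G$.

Approximate $p$ in $L^4(O\times\R/\mathbb Z)$ by a smooth compactly supported
$\tilde p$. After subtracting its mean in $y$, we can assume that this mean is
zero. The quantity
\begin{equation}\label{E:average}
\int_O\int_0^1\bigl(|I+\tilde p(x,y)e|^2-G\bigr)^2\,dy\,d\mu(x)
\end{equation}
can be made arbitrarily small in this way. Now put
$$
\Psi_N(x)=\frac1N\int_0^{Nx_2}\tilde p(x,y)\,dy,\qquad
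Z_N=\varrho^{-1}\bigl((\partial_2\Psi_N)\partial_1-(\partial_1\Psi_N)\partial_2\bigr).
$$
Then $Z_N$ has compact support in $O$, and $d^*Z_N=0$. The primitive of $\tilde p$
in $y$ is periodic, so $Z_N-\tilde p(x,Nx_2)e\to0$ uniformly as $N\to\infty$. Each
power of $\tilde p(x,Nx_2)$ converges weakly to the mean in $y$ of the same power
of $\tilde p$. Hence $\int_O(|I+Z_N|^2-G)^2$ tends to \eqref{E:average}. $\square$

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Clearly (ii) implies (i). We will prove (iii)$\Rightarrow$(ii),
(i)$\Rightarrow$(iv) and (iv)$\Rightarrow$(iii).

\subsection{Completeness implies self-adjointness}

It is useful to allow Lipschitz weights. The implication (iii)$\Rightarrow$(ii) is
the case $a=\phi^{-1}(1+|d\phi|^2)^{-1/2}$ of the following statement.

\begin{proposition}\label{P:suff}
Let $\phi>0$ be locally Lipschitz, and let $a,b>0$ be continuous. Assume that
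$a^2g$ and $b^2g$ are complete, $a\phi\le1$, $a\phi|d\phi|\le1$ almost everywhere,
and \eqref{E:hardy} holds. Then {\rm(ii)} holds.
\end{proposition}

\textbf{Proof.} Let $W\ge V$, $u\in L^2(M)$ and $H_{A,W}u=\pm iu$. We have to show
that $u=0$. Take the state $s=(v,Y)$ of Lemma~\ref{L:solution}, and put
$\chi=\chi_{a,R}$, $\psi=\chi\phi$. By \eqref{E:chi} and \eqref{E:hardy},
$$
|d\psi|^2\le\chi^2|d\phi|^2+\frac2R+\frac1{R^2},\qquad
h_V(\psi v)\ge\int\chi^2\Bigl(|d\phi|^2-1+\frac{b^2}{\phi^2}\Bigr)v^2.
$$
Since $E_s(\psi^2)\le0$, identity \eqref{E:square} gives
$$
2\int\chi^2bv|Y|\le\int\chi^2\Bigl(\phi^2|Y|^2+\frac{b^2}{\phi^2}v^2\Bigr)
\le\Bigl(1+\frac1R\Bigr)^2\|u\|^2.
$$
Letting $R\to\infty$, we get $\int bv|Y|\le\frac12\|u\|^2$. The second relation in
Lemma~\ref{L:solution} now gives
$$
\int\chi_{b,R}\,v^2=|F_s(\chi_{b,R})|\le\frac1R\int bv|Y|\le\frac{\|u\|^2}{2R}.
$$
Letting $R\to\infty$ again, we conclude that $u=0$. $\square$

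\subsection{An escaping state produces a magnetic field}

We prove (i)$\Rightarrow$(iv). Suppose that $(v,Y)$ is an escaping state on
$U=M\setminus K$. We will find a smooth $A$ for which the maximal operator of
$H_{A,V}$ is not symmetric.

\medskip
1. Put $J=vY$. By \eqref{E:esc2}, $d^*J=0$ in $U$. By Lemma~\ref{L:linear}, the
other assumptions of Lemma~\ref{L:smooth} are satisfied too. Let $w,I$ be given by
that lemma. Fix $\theta\in C_c^\infty(M)$ with $0\le\theta\le1$ and $\theta=1$ near
$K$, and put
$$
w_1=\theta+(1-\theta)w,\qquad I_1=c(1-\theta)I,\qquad
Q=H_{0,V}w_1+w_1^{-3}|I_1|^2.
$$
Here $w_1>0$ and $I_1$ are smooth on all of $M$, and $Q$ is locally bounded.
Outside a compact set $w_1=w$ and $I_1=cI$. Therefore
\begin{equation}\label{E:inL2}
w_1,\quad Q_+,\quad w_1^{-1}d^*I_1\ \in L^2(M).
\end{equation}
Furthermore,
$$
c^{-1}\int_Md^*I_1=\int_U(1-\theta)\,d^*I+\int_U\la d\theta,I\ra.
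$$
The first term on the right is at most
$\|w\|\,\|w^{-1}d^*I\|\le(\|v\|+\eps)\eps$ in absolute value. By \eqref{E:esc2},
the second differs from $-1$ by at most $\eps\|d\theta\|$. We fix $\eps$ so small
that $\int_Md^*I_1\ne0$.

\medskip
2. Apply Lemma~\ref{L:osc} to $I_1$, $w_1$ and $G=|I_1|^2+w_1^3Q_-$. With the
resulting $Z$ define the smooth magnetic potential
$$
A=w_1^{-2}(I_1+Z).
$$
By \eqref{E:real},
$$
H_{A,V}w_1=Q_++w_1^{-3}\bigl(|I_1+Z|^2-G\bigr)+iw_1^{-1}d^*I_1.
$$
By \eqref{E:inL2} and Lemma~\ref{L:osc} the right hand side is in $L^2(M)$. So
$w_1$ belongs to the domain of the maximal operator. But
$$
\operatorname{Im}(H_{A,V}w_1,w_1)=\int_Md^*I_1\ne0.
$$
Hence $H_{A,V}$ is not essentially self-adjoint. $\square$

\subsection{Construction of the complete metrics}

We prove (iv)$\Rightarrow$(iii).

\medskip
1. We construct an exhaustion of $M$ by non-empty compact sets
$$
K_1\subset L_1\subset K_2\subset L_2\subset\cdots,
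$$
each contained in the interior of the next. Given $K_k$, take the functions
$\eta_k,\theta_k$ of Proposition~\ref{P:dual} for $K=K_k$, and let $L_k$ contain
their supports in its interior. Choose a smooth $\zeta_k$, $0\le\zeta_k\le1$, which
has compact support in the interior of $L_k\setminus K_k$ and equals $1$ near
$\supp\eta_k\cup\supp d\theta_k$. If $s=(v,Y)$ is a state on $M$, then
\eqref{E:dual} applied to $(\zeta_kv,Y)$ gives
\begin{equation}\label{E:layer}
F_s(\theta_k)\le\int_{L_k\setminus K_k}v^2+E_s(\eta_k).
\end{equation}

\medskip
2. Let $\delta_k>0$ be the distance from $L_k$ to the complement of the interior
of $K_{k+1}$. By \eqref{E:small} there is a smooth $\eta_0>0$ such that
\begin{equation}\label{E:eta0}
|V|\eta_0+\tfrac12|\Delta\eta_0|\le1\ \text{ on }M,\qquad
\eta_0+|d\eta_0|^2\le\delta_k^2\ \text{ on }K_{k+1}\setminus L_k.
\end{equation}
If $s$ has compact support, integration by parts gives
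$$
E_s(\eta_0)\ge\int\bigl(V\eta_0-\tfrac12\Delta\eta_0\bigr)v^2\ge-m(s).
$$
Define a smooth function $\phi>0$ and a smooth 1-form $\omega$ by the locally
finite sums
$$
3\phi^2=\eta_0+\sum_{k\ge1}\eta_k,\qquad\omega=\sum_{k\ge1}d\theta_k.
$$
The layers $L_k\setminus K_k$ are disjoint. Summing \eqref{E:layer} and adding
the estimate for $\eta_0$, we obtain
$$
-\int v\la Y,\omega\ra\le2m(s)+3E_s(\phi^2)
$$
for all states with compact support. Take $Y=-v\omega/(6\phi^2)$ and use
\eqref{E:square}. The result is
$$
h_V(\phi v)\ge\int\Bigl(|d\phi|^2-\frac23+\frac{|\omega|^2}{36\phi^2}\Bigr)v^2
=\int\Bigl(|d\phi|^2-1+\frac{b^2}{\phi^2}\Bigr)v^2,
$$
where
$$
b=\bigl(|\omega|^2/36+\phi^2/3\bigr)^{1/2}
$$
is smooth and positive. For $f\in C_c^\infty(M)$ take $v=|f|/\phi$. Since
$h_V(f)\ge h_V(|f|)$, we get \eqref{E:hardy}.

\medskip
3. Let $\gamma$ go to infinity. For all large $k$ it starts in $K_k$, and
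$\theta_k$ changes from $1$ to $0$ along it. The forms $d\theta_k$ have disjoint
supports, so $\int_\gamma|\omega|\,ds=\infty$. Thus $b^2g$ is complete.

For all large $k$ the curve also has an arc of length at least $\delta_k$ in
$K_{k+1}\setminus L_k$. There $3\phi^2=\eta_0$, and by \eqref{E:eta0}
$$
\phi^2(1+|d\phi|^2)=\eta_0/3+|d\eta_0|^2/36\le\delta_k^2.
$$
So each of these disjoint arcs has length at least $1$ in the second metric of
(iii). This metric is therefore complete, and Theorem~\ref{T:main} is proved.
$\square$

\section{Proof of Theorem \ref{T:explicit}}\label{S:explicit}

The function $r$ in \eqref{E:r} is positive because $V$ is locally bounded. It is
Lipschitz with constant $1$ because $B(y,\rho-|x-y|)\subset B(x,\rho)$.

\subsection{Sufficiency}

Choose a maximal family of disjoint balls $B(x_j,r(x_j)/8)$. Since $r$ is
Lipschitz with constant $1$, the balls $B(x_j,r(x_j)/3)$ cover $\R^n$. On
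$B_j=B(x_j,r(x_j)/2)$ the function $r$ is comparable with $r(x_j)$, so the overlap
of the $B_j$ is bounded in terms of $n$. Hence there are real
$\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j^2=1$ and
$\sum|d\chi_j|^2\le C_nr^{-2}$. Since $h_V(\chi_jf)\ge0$,
$$
h_V(f)=\sum h_V(\chi_jf)-\int\sum|d\chi_j|^2|f|^2\ge-C_n\int r^{-2}|f|^2.
$$
Take $\phi=\kappa r$, $b=\phi/2$ and $a=1$, with $0<\kappa\le1/2$. The right hand
side of \eqref{E:hardy} is at most $-1/(2\kappa^2r^2)$, so \eqref{E:hardy} holds
for small $\kappa$. If \eqref{E:rcomplete} holds, Proposition~\ref{P:suff} applies.
$\square$

\subsection{Necessity for $n=2,3$}

We will assemble an escaping state from pieces supported in a chain of balls.
Write $B_\rho=B(0,\rho)$.

\begin{lemma}\label{L:ball}
Let $n=2$ or $3$. There are constants $\kappa,C>0$, depending only on $n$, with
the following property. If $V\le0$ and $h_V(f)<0$ for some
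$f\in C_c^\infty(B_2)$, then there is a function $0\le v\in W^{1,2}_0(B_3)$ such
that, after extension by zero,
$$
v\ge1\ \text{on }B_2,\qquad\|v\|\le C,\qquad
E_{(v,0)}(\eta)\le-\kappa\int\eta v^2
$$
for all $0\le\eta\in C_c^\infty(\R^n)$.
\end{lemma}

\textbf{Proof.} Let $G_\kappa$ be the Dirichlet Green function of
$-\Delta+\kappa$ in $B_3$, and $G'$ that of $-\Delta$ in $B_2$. Put
$$
c_1=\inf_{B_2\times B_2}G_0>0,\qquad C_1=\sup_y\int_{B_3}G_0(x,y)^2\,dx.
$$
The constant $C_1$ is finite because $n\le3$. The maximum principle gives
$G_0-G'\ge c_1$ on $B_2\times B_2$. The resolvent identity and
$0\le G_\kappa\le G_0$ give $G_0-G_\kappa\le\kappa C_1$. So for
$\kappa=c_1/(2C_1)$ we have
\begin{equation}\label{E:green}
G_\kappa\ge G'+c_1/2\quad\text{on }B_2\times B_2.
\end{equation}

Let $q=-V$ on $B_2$ and $q=0$ elsewhere. The assumption $\int|df|^2<\int q|f|^2$
implies that the operator $q^{1/2}G'q^{1/2}$ in $L^2(B_2)$ has norm greater than
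$1$. By \eqref{E:green}, the norm $\beta$ of $q^{1/2}G_\kappa q^{1/2}$ is also
greater than $1$. This operator is compact and positive, and its kernel is
non-negative. Hence $\beta$ is an eigenvalue, with an eigenfunction $z\ge0$ which
vanishes where $q=0$.

Normalize $z$ by $\int q^{1/2}z=2/c_1$, and put $v=G_\kappa(q^{1/2}z)$. Then
$v\ge1$ on $B_2$ by \eqref{E:green}, and $\|v\|\le2C_1^{1/2}/c_1$ by Minkowski's
inequality. Finally,
$$
(-\Delta+\kappa)v=q^{1/2}z=\beta^{-1}qv\le-Vv\quad\text{in }B_3.
$$
Testing this with $\eta v\in W^{1,2}_0(B_3)$ gives the last assertion. $\square$

\medskip
Now suppose that $\int_\gamma r\,ds<\infty$ for a curve $\gamma$ going to infinity,
parametrized by arc length.

\medskip
1. Starting from $t_0=0$, put
$$
x_k=\gamma(t_k),\qquad r_k=r(x_k),\qquad t_{k+1}=t_k+r_k/2.
$$
Then $|x_{k+1}-x_k|\le r_k/2$ and $|r_{k+1}-r_k|\le r_k/2$. Also
$r(\gamma(t))\ge r_k/2$ on $[t_k,t_{k+1}]$, so
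$$
\sum r_k^2\le4\int_\gamma r\,ds<\infty.
$$
In particular $r_k\to0$, and therefore $|x_k|\to\infty$. After dropping finitely
many terms and renumbering, we have $r_k<1$ for all $k\ge0$. By \eqref{E:r},
$h_V$ then takes a negative value on $C_c^\infty(B(x_k,2r_k))$.

Apply Lemma~\ref{L:ball} to the potential $r_k^2V(x_k+r_k\,\cdot)$, scale back,
and multiply by $\Lambda r_k^{1-n/2}$, where $\Lambda>0$ will be chosen below. We
obtain functions $v_k$ which vanish outside $B(x_k,3r_k)$ and satisfy
\begin{equation}\label{E:vk}
\begin{gathered}
v_k^2\ge\Lambda^2r_k^{2-n}\ \text{ on }B(x_k,2r_k),\qquad
\|v_k\|\le C\Lambda r_k,\\
E_{(v_k,0)}(\eta)\le-\kappa r_k^{-2}\int\eta v_k^2\qquad(\eta\ge0).
\end{gathered}
\end{equation}

\medskip
2. Next we construct a current from each ball to the next one. Fix
$0\le p\in C_c^\infty(B_{1/2})$ with $\int p=1$. Extend $x_k$ and $r_k$ to real
indices $t\ge0$ by linear interpolation, and put
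$$
p_t(x)=r_t^{-n}p\Bigl(\frac{x-x_t}{r_t}\Bigr),\qquad
X_t(x)=\dot x_t+\dot r_t\,\frac{x-x_t}{r_t},\qquad
J_k=\int_k^{k+1}p_tX_t\,dt.
$$
Then $\partial_tp_t+\dv(p_tX_t)=0$. It follows that
$$
\dv J_k=p_k-p_{k+1},\qquad\supp J_k\subset B(x_k,2r_k),\qquad
|J_k|\le C'r_k^{1-n},
$$
with $C'$ independent of $k$.

\medskip
3. Choose $\Lambda$ so that $\kappa^{1/2}\Lambda^2\ge C'$. Put $Y_k=J_k/v_k$ on
$B(x_k,2r_k)$ and $Y_k=0$ elsewhere. By \eqref{E:vk},
$|Y_k|^2\le\kappa r_k^{-2}v_k^2$, and hence $E_{(v_k,Y_k)}(\eta)\le0$ for
$\eta\ge0$. The supports of these states form a locally finite family.
Lemma~\ref{L:sum} gives a state $s=(v,Y)$ on $\R^n$ with
$$
E_s(\eta)\le0\ \ (\eta\ge0),\qquad
m(s)\le C^2\Lambda^2\sum r_k^2<\infty,\qquad\dv(vY)=p_0.
$$
If $\theta\in C_c^\infty(\R^n)$ equals $1$ near $K=\supp p_0$, then
$F_s(\theta)=\int\theta p_0=1$. So the restriction of $s$ to $\R^n\setminus K$ is
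an escaping state. By Theorem~\ref{T:main}, $H_{A,V}$ fails to be essentially
self-adjoint for some smooth $A$. $\square$

\subsection{Failure of necessity for $n\ge4$}

We will place very narrow wells at the points $x_k=(\log k,0,\dots,0)$, $k\ge2$.
The balls $B(x_k,1/(4k))$ are disjoint. In the $k$-th ball write $\rho=|x-x_k|$.

\medskip
1. Fix a smooth $\chi\ge0$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on
$[3/4,\infty)$. For $0<\delta_k<1/(8k^2)$ let $w=1$ outside the balls, and
$$
w=2\delta_k/\rho\quad(\rho\le\delta_k),\qquad
w=1+\chi(4k\rho)\,\delta_k^2/\rho^2\quad(\rho\ge\delta_k)
$$
in the $k$-th ball. Away from the points $x_k$ this function has a locally
Lipschitz gradient. We have $-\Delta\rho^{-1}=(n-3)\rho^{-3}$ and
$-\Delta\rho^{-2}=2(n-4)\rho^{-4}$. So, if each $\delta_k$ is small enough,
$-\Delta w/w$ is at least $\rho^{-2}$ in $B(x_k,\delta_k)$ and at least $-1$
elsewhere. The inequality $\int|df|^2\ge\int(-\Delta w/w)|f|^2$ gives
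\begin{equation}\label{E:multi}
\int(|df|^2+|f|^2)\ge\sum_k\int_{B(x_k,\delta_k)}\rho^{-2}|f|^2
\end{equation}
for test functions vanishing near the $x_k$. These are dense in $W^{1,2}(\R^n)$,
so \eqref{E:multi} holds for all test functions.

\medskip
2. Fix $\kappa\in(0,1)$ such that $1/(2\kappa^2)$ exceeds the first Dirichlet
eigenvalue of the unit ball. Put $\phi=1/2$ outside the balls $B(x_k,\delta_k)$.
Inside the $k$-th of them, solve
$$
\phi'(\rho)=\bigl(\phi^2/\rho^2+1/4\bigr)^{1/2},\qquad\phi(\delta_k)=1/2,
$$
for decreasing $\rho$. The ratio $y=\phi/\rho$ satisfies
$\rho y'=(y^2+1/4)^{1/2}-y$, and the right hand side is a positive decreasing
function of $y$. Hence $y$ reaches the value $\kappa$ at some
$\rho=\eps_k\in(0,\delta_k)$. In $B(x_k,\eps_k)$ put
$$
\phi=\kappa\eps_k,\qquad V=-\frac1{2\phi^2},
$$
and let $V=0$ outside these balls.

Take $b=\phi/2$. The right hand side of \eqref{E:hardy} is
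$(|d\phi|^2-3/4)/\phi^2$. Since $\phi\le1/2$, it is at most $\rho^{-2}-1$ for
$\eps_k<\rho<\delta_k$, and at most $V-1$ elsewhere. So \eqref{E:hardy} follows
from \eqref{E:multi}. Choose a continuous $a>0$ with $a\phi\le1$ and
$a\phi|d\phi|\le1$, equal to $1$ outside the balls $B(x_k,2\delta_k)$. Both $a$ and
$b$ are constant outside balls whose radii have a finite sum, so $a^2g$ and $b^2g$
are complete. By Proposition~\ref{P:suff}, all the operators $H_{A,V}$ are
essentially self-adjoint.

On the other hand, $r(x_k)\le\eps_k$ by the choice of $\kappa$. Hence $r\le2/k$ on
the segment $[x_k,x_{k+1}]$, whose length is at most $1/k$. So
\eqref{E:rcomplete} fails along the axis. Theorem~\ref{T:explicit} is proved.
$\square$

\section{Consequences and further comments}\label{S:comments}

\textbf{1.} In the semi-bounded case the magnetic fields can be replaced by
positive perturbations of the potential.

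\begin{theorem}\label{T:semi}
If $H_{0,V}\ge1$, then conditions {\rm(i)--(iv)} are also equivalent to each of the
following.

\smallskip\noindent
{\rm(v)} $H_{0,W}$ is essentially self-adjoint for every $W\in L^\infty_{loc}(M)$
with $W\ge V$.

\smallskip\noindent
{\rm(vi)} If $0\le v\in L^2(M)\cap W^{1,2}_{loc}(M)$ and $H_{0,V}v\le0$, then
$v=0$.
\end{theorem}

\textbf{Proof.} Clearly (ii) implies (v). Assume (v), and let $v$ be as in (vi).
Take $w$ from Lemma~\ref{L:smooth} with $U=M$, $\sigma=0$ and $J=0$. For
$W=V+w^{-1}(H_{0,V}w)_-$ we have $H_{0,W}w=(H_{0,V}w)_+$, which has norm at most
$\eps$. By (v) the maximal operator of $H_{0,W}$ is the closure of $H_{0,W}$, so it
is bounded below by $1$. Thus $\|w\|\le\eps$ and $\|v\|\le2\eps$. Since $\eps$ is
arbitrary, $v=0$.

Now assume (vi). The inequality $|d|f||\le|d_Af|$ shows that $H_{A,V}$ is bounded
below by $1$. So it is essentially self-adjoint if $H_{A,V}u=0$ has no non-zero
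solution in $L^2$ \cite[Theorem~X.26]{RS}. For any such solution,
Lemmas~\ref{L:solution} and \ref{L:linear} give $H_{0,V}|u|\le0$, so $u=0$. This
proves (i). $\square$

\medskip
Take $V=1$ and the Riemannian measure. By \cite[Sect.~3 and 4]{PVV}, condition (vi)
is then equivalent to the \emph{$L^2$-positivity preserving property}: if
$u\in L^2(M)$ is real and $(-\Delta+1)u\ge0$, then $u\ge0$ (see also
\cite[Theorem~1.1]{BLV}). It was conjectured in \cite{BMS} that complete manifolds
have this property. S.~Pigola, D.~Valtorta and G.~Veronelli \cite{PVV} proved the
conjecture and asked to what extent completeness is necessary. A.~Bisterzo,
S.~Lincastri and G.~Veronelli \cite{BLV} give the most recent sufficient
conditions. Theorem~\ref{T:semi} gives a necessary and sufficient one:
\emph{a manifold is $L^2$-positivity preserving if and only if {\rm(iii)} holds for
$V=1$, and also if and only if all its magnetic Laplacians are essentially
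self-adjoint.}

\medskip
\textbf{2.} Lemma~\ref{L:solution} also holds for sections of a Hermitian bundle
with a smooth metric connection $\nabla$. One defines $Y$ by
$\la\nabla u,u\ra=v(dv+iY)$, with the Hermitian product of the fibers, and uses
$|\nabla u|^2\ge|dv|^2+|Y|^2$. The proof of Proposition~\ref{P:suff} is unchanged.
So the scalar condition (i) already implies the essential self-adjointness of
every operator $\nabla^*\nabla+W$ with a locally bounded Hermitian potential
$W\ge V$.

\medskip
\textbf{3.} Our results concern the whole family of magnetic fields. If $V$
violates (iii), then $H_{A,V}$ fails to be essentially self-adjoint for some $A$,
but a particular field may still ensure essential self-adjointness, as in the
example of \cite[Sect.~1]{Sh}. We do not determine which fields do so. We also
make no claim that (v) is equivalent to (i) without semi-boundedness, and we have
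not treated the locally unbounded potentials allowed in \cite{Sh,BMS}.

\end{document}
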